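# Limiting Distribution and Confidence Intervals of the Synthetic Control Estimator in Panel Data Models with Interactive Fixed Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limiting distribution of the original synthetic control estimator in a panel with interactive fixed effects, as the number $N$ of control units and the number $T$ of pre-treatment periods grow. The errors may be non-normal, heteroscedastic and serially correlated, and the factors may trend. The estimator equals the infeasible regression on the true factors plus an explicit bias, which has a phase transition at $N\asymp\sqrt T$. For long post-treatment averages, and noise levels independent of the loadings, the bias is negligible if and only if $N/\sqrt T\to\infty$. When noise levels depend on the loadings, the estimator can fail to be root-$T$ consistent, and the coverage of placebo intervals can tend to zero. A jackknife that halves the controls and quarters the periods removes the bias. We obtain asymptotically exact confidence intervals for single periods and for averages of any length, without random assignment or knowledge of the number of factors.

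## 1 Introduction

Suppose that unit $0$ receives a policy after period $T$, while units $1,\dots,N$ never do. To measure the effect, one must impute the untreated outcomes of unit $0$. The synthetic control (SC) method of Abadie and Gardeazabal (2003) and Abadie, Diamond and Hainmueller (2010) uses the convex combination of controls that fits best before treatment. Its standard justification is the model with interactive fixed effects. To our knowledge, its distribution in that model is unknown when $N$ and $T$ are both large, except when estimation error can be ignored altogether. Existing inferential results fall into four groups.

The first group estimates the factor model instead. Bai and Ng (2021) give the distribution theory, and Li, Shen and Zhou (2022) add bootstrap intervals for individual effects under non-normal errors. These methods require the number of factors to be known or estimated.

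The second group holds $N$ fixed. Li (2020) obtains a non-standard limit for SC, and Ferman and Pinto (2021) show that SC is in general asymptotically biased under selection on the loadings.

The third group lets $N$ grow and bounds the estimation error from above. Ferman (2021) proves asymptotic unbiasedness. Chernozhukov, Wüthrich and Zhu (2021) and Cattaneo, Feng and Titiunik (2021) construct intervals for short horizons. Closest to us, Hirshberg (2021) compares the weights with deterministic ones, at an essentially fourth-root rate, and deduces normality when the difference is negligible. Other work changes the estimator to reduce its bias (Chernozhukov, Wüthrich and Zhu, 2018; Arkhangelsky et al., 2021; Ben-Michael, Feller and Rothstein, 2021), or studies penalised weights with many treated units (Arkhangelsky and Hirshberg, 2023).

The fourth group compares the treated unit with placebo estimates for the controls. This is valid for exchangeable units (Abadie, Diamond and Hainmueller, 2010; Liu and Xu, 2026) and can fail otherwise (Hahn and Shi, 2017). Reliance on exchangeability is the objection that Li, Shen and Zhou (2022) raise against it. Alvarez, Ferman and Wüthrich (2025) survey the area.

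Three questions remain.

1. What is the distribution of SC when estimation error matters?
2. When is the placebo interval valid for a treated unit selected on its loadings?
3. Can SC fits alone match a regression on the true factors?

This paper answers all three. First, we find the SC weights explicitly up to a vanishing error. When $N\gg\sqrt T$, they select controls whose idiosyncratic errors happened to move with those of the treated unit. Second, we calculate the resulting bias. With $\kappa=N/\sqrt T$ and non-trending factors, its order is as follows.

| Regime | Order of the bias |
|---|---|
| $\kappa\to0$ | $1/N$ |
| $\kappa\asymp1$ | $T^{-1/2}$ |
| $\kappa\to\infty$, noise levels independent of loadings | $(T\log\kappa)^{-1/2}$ |
| $\kappa\to\infty$, treated loading outside the convex hull of the noisiest controls | $(\log\kappa/T)^{1/2}$ |

The standard deviation of a long average is of order $T^{-1/2}$. Thus unmodified SC matches the infeasible regression in the third row, and is dominated by its bias in the fourth. Third, we use the scaling of the bias to remove it, and we give conditions for the validity and for the failure of placebo intervals.

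Section 2 states the model. Section 3 derives the distribution, and Section 4 treats bias correction and confidence intervals. Section 5 concludes. All proofs are in the appendices.

**Notations.** $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_1$ the $\ell_1$ norm and $\|\cdot\|_F$ the Frobenius norm. We write $x_+=\max(x,0)$, and $\iota_k$ for the $k$-th coordinate vector. The symbols $\widetilde O(a)$ and $\widetilde O_{\mathbb P}(a)$ mean $O(a\log^CT)$ and $O_{\mathbb P}(a\log^CT)$ for some constant $C$. Positive constants $c,C$ may change from line to line.

## 2 The Model

Untreated outcomes follow
$$y_{i,t}=\delta_t+f_t^{\mathsf T}\lambda_i+e_{i,t},\qquad i=0,\dots,N,\tag*{[1]}$$
where $\delta_t$ is arbitrary and the number $r$ of factors is fixed and unknown. For $t>T$ we observe $\mathscr Y_{0,t}=y_{0,t}+\Delta_t$ in place of $y_{0,t}$.

Let $\mathcal S$ be any non-random set of $T_1\ge1$ post-treatment periods. A bar on a time-indexed quantity denotes its average over $\mathcal S$. The target is $\bar\Delta$, which is an individual effect when $T_1=1$.

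Let $y_i,e_i\in\mathbb R^T$ collect the pre-treatment values. Put $Y=(y_1,\dots,y_N)$, $E=(e_1,\dots,e_N)$, $F=(f_1,\dots,f_T)^{\mathsf T}$ and $\Lambda=(\lambda_1,\dots,\lambda_N)^{\mathsf T}$. Below, $M>1$ is a constant.

**Assumption 2.1.** The factors are non-random and $F^{\mathsf T}F\succeq (T/M)I_r$.

**Assumption 2.2.** The errors are $e_{i,t}=\sum_{k\ge0}a_{i,k}\varepsilon_{i,t-k}$, where:

1. $\sum_k(1+k)|a_{i,k}|\le M$, and $|\sum_ka_{i,k}x^k|\ge1/M$ for all complex $x$ with $|x|=1$.
2. The $\varepsilon_{i,t}$ are independent, with mean zero, variance one and $\mathbb E\exp(\varepsilon_{i,t}^2/M)\le2$. They are independent of all the pairs $(\lambda_i,a_i)$, where $a_i=(a_{i,k})_k$.

**Assumption 2.3.** The pairs $(\lambda_i,a_i)$ are independent, and their laws do not depend on the sample size.

1. For $i\ge1$ they are identically distributed, with $\|\lambda_i\|\le M$. The convex hull of the support of $\lambda_1$ has non-empty interior $\mathcal H$.
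2. Given $a_0$, the loading $\lambda_0$ has a Lebesgue density on $\mathcal H$.

**Assumption 2.4.** $T\to\infty$ and $T^{1/M}\le N\le T^M$.

Assumption 2.1 allows trends and places no restriction on the post-treatment factors. Assumption 2.2 allows every unit its own dynamics and error distribution.

The density in Assumption 2.3(2) is unrelated to the law of the controls and may be concentrated on any small ball, so treatment can be strongly selected on the loadings. We require a density only to avoid exceptional loadings at which the bias changes abruptly.

## 3 Estimation and Asymptotic Distribution

### 3.1 Estimation of Treatment Effects

**Algorithm 3.1.** Synthetic control.

1. Let $\widehat w$ be any minimiser of $\|y_0-Yw\|^2$ subject to $w_j\ge0$ and $\sum_jw_j=1$.
2. Compute $\widehat u=y_0-Y\widehat w$ and $\widehat\sigma_0^2=\|\widehat u\|^2/T$.
3. Return $\widehat\Delta=\bar{\mathscr Y}_0-\sum_j\widehat w_j\bar y_j$.

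Let $\gamma_i(h)$ be the autocovariance of $e_{i,t}$ given $a_i$, and define
$$\sigma_i^2=\gamma_i(0),\qquad s_j^2=\sum_{h\in\mathbb Z}\gamma_0(h)\gamma_j(h),\qquad z_j=e_j^{\mathsf T}e_0/\sqrt T.$$
Here $z_j$ is the accidental covariance between control $j$ and the treated unit. We call its asymptotic standard deviation $s_j$ the *noise level* of control $j$. Without serial correlation, $s_j=\sigma_0\sigma_j$.

Let $(\lambda,\sigma,s)$ be distributed as $(\lambda_1,\sigma_1,s_1)$ given $a_0$, and let $Z$ be an independent standard normal variable. Define $(\theta_\kappa,m_\kappa)\in\mathbb R^r\times\mathbb R$ by
$$\kappa\,\mathbb E\left[\frac{(sZ+\theta_\kappa^{\mathsf T}\lambda-m_\kappa)_+}{\sigma^2}\begin{pmatrix}1\\ \lambda\end{pmatrix}\right]=\begin{pmatrix}1\\ \lambda_0\end{pmatrix}.\tag*{[2]}$$
The expectation holds $(\lambda_0,a_0)$ fixed, and the solution is unique by Lemma A.2. The sample sizes enter only through $\kappa$. Put $n=\min(N,\sqrt T)$ and $L=\sqrt T/n$.

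**Theorem 3.1.** Suppose that Assumptions 2.1–2.4 hold, and let
$$w_j^\circ=\frac{(z_j+\theta_\kappa^{\mathsf T}\lambda_j-m_\kappa)_+}{\sqrt T\,\sigma_j^2}.$$
Then $\|\widehat w-w^\circ\|_1=\widetilde O_{\mathbb P}(n^{-1/4})$. Moreover, $\|\widehat w\|^2=\widetilde O_{\mathbb P}(1/n)$ and $\|\widehat w\|^{-2}=\widetilde O_{\mathbb P}(n)$.

**Remark 3.1.** Up to logarithms, SC spreads its weight over $\min(N,\sqrt T)$ controls. With serially independent errors, the noise $\sum_j\widehat w_je_{j,t}$ in one counterfactual therefore has conditional variance of order $1/N+1/\sqrt T$, up to logarithms. The corresponding variance for the factor-based estimator is of order $1/N+1/T$.

Our benchmark is the infeasible estimator that knows $\delta_t$ and $f_t$ and estimates $\lambda_0$ by least squares. Let $v=F(F^{\mathsf T}F)^{-1}\bar f$. Set $p_t=-v_t$ for $1\le t\le T$, $p_t=1/T_1$ for $t\in\mathcal S$, and $p_t=0$ otherwise. The error of the benchmark is
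$$\mathcal E=\sum_tp_te_{0,t}.$$
Put
$$\omega=\|p\|,\qquad V=\mathrm{Var}(\mathcal E\mid a_0),\qquad b=\sqrt T(F^{\mathsf T}F)^{-1}\bar f.$$
The assumptions give $\omega^2/M^2\le V\le M^2\omega^2$ and $\|b\|\le\sqrt M\,\omega$.

**Theorem 3.2.** If Assumptions 2.1–2.4 hold, then for every sequence of sets $\mathcal S$,
$$\widehat\Delta-\bar\Delta=\mathcal E+b^{\mathsf T}\theta_\kappa+\widetilde O_{\mathbb P}\big\{(\omega+L\|b\|)\,n^{-1/4}\big\}.\tag*{[3]}$$
If $N\ge T^{2/5+\eta}$ for some $\eta>0$, the remainder is $o_{\mathbb P}(\omega)$. If also $\max_t|p_t|/\omega\to0$, then
$$V^{-1/2}\big(\widehat\Delta-\bar\Delta-b^{\mathsf T}\theta_\kappa\big)\xrightarrow{\mathrm d}\mathbb N(0,1).$$

The condition on $p$ holds whenever $T_1\to\infty$ and the largest leverage of $F$ tends to zero.

### 3.2 The Bias

Let $s_{\max}$ be the upper endpoint of the support of $s$. Define the concave envelope of the noise levels,
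$$s^{\mathrm{env}}(\ell)=\max\{x:(\ell,x)\text{ lies in the convex hull of the support of }(\lambda,s)\}.$$

**Theorem 3.3.** Under Assumptions 2.2 and 2.3, the following hold almost surely.

1. As $\kappa\to0$, $\kappa\theta_\kappa\to\vartheta_0$, where $\vartheta_0$ solves [2] with $\kappa=1$ and the term $sZ$ deleted.
2. As $\kappa\to\infty$, $\theta_\kappa/\sqrt{2\log\kappa}\to-\nabla s^{\mathrm{env}}(\lambda_0)$.
3. If $(\sigma,s)$ is independent of $\lambda$, then $\sqrt{2\log\kappa}\;\theta_\kappa\to s_{\max}\vartheta_\infty$ as $\kappa\to\infty$, where $\mathbb E[(\lambda-\lambda_0)\exp(\vartheta_\infty^{\mathsf T}\lambda)]=0$.

In case (2), SC drifts towards the noisiest controls, because they offer the largest accidental covariances. The gradient vanishes exactly when $\lambda_0$ is a convex combination of loadings in the support that have noise level $s_{\max}$.

In case (3), $\vartheta_\infty$ is the coefficient of entropy balancing (Hainmueller, 2012) on the unobserved loadings. It arises although Algorithm 3.1 contains no entropy penalty.

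**Corollary 3.4.** Suppose that Assumptions 2.1–2.4 hold, $F^{\mathsf T}F/T\to\Sigma_F$, $\bar f\to\mu\ne0$ and $\liminf T_1/T>0$.

1. If $\kappa$ is bounded, then $\sqrt T(\widehat\Delta-\bar\Delta-\mathcal E)$ does not tend to zero in probability.
2. If $\kappa\to\infty$ and $(\sigma,s)$ is independent of $\lambda$, then $\sqrt T(\widehat\Delta-\bar\Delta-\mathcal E)\xrightarrow{\mathbb P}0$.
3. If $\kappa\to\infty$ and $\mu^{\mathsf T}\Sigma_F^{-1}\nabla s^{\mathrm{env}}(\lambda_0)\ne0$ almost surely, then $\sqrt T|\widehat\Delta-\bar\Delta|\xrightarrow{\mathbb P}\infty$.

**Remark 3.2.** Fixed-$N$ theory describes $\kappa\to0$. Even the two small Hong Kong panels in Li, Shen and Zhou (2022) have $\kappa\approx2.4$ and $\kappa\approx3.6$.

## 4 Bias Correction and Inference

### 4.1 Jackknife Estimation of Treatment Effects

Halving $N$ and quartering $T$ leaves $\theta_\kappa$ unchanged and doubles $b$. This suggests a split-panel jackknife in the manner of Dhaene and Jochmans (2015) and Fernández-Val and Weidner (2016), with a split dictated by [2].

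**Algorithm 4.1.** Jackknifed synthetic control.

1. Divide the controls into two halves by index.
2. Cut the pre-treatment periods into consecutive runs of length $\lfloor\sqrt T\rfloor$, the last possibly shorter. Assign the runs cyclically to four parts.
3. Apply Algorithm 3.1 to each half $l$ and part $k$, obtaining $\widehat\Delta_{k,l}$.
4. Return $\widehat\Delta_{\mathrm J}=2\widehat\Delta-\frac18\sum_{k,l}\widehat\Delta_{k,l}$.

Let $F_k$ contain the rows of $F$ in part $k$.

**Assumption 4.1.** $N\ge T^{2/5+\eta}$ for some $\eta>0$, and for each $k$,
$$\big\|4(F^{\mathsf T}F)^{-1/2}F_k^{\mathsf T}F_k(F^{\mathsf T}F)^{-1/2}-I_r\big\|=O(T^{-1/8}).$$

Because the parts are interlaced, this condition does not require stationary factors. Polynomial trends satisfy it, for example.

**Theorem 4.1.** If Assumptions 2.1–2.4 and 4.1 hold, then $\widehat\Delta_{\mathrm J}-\bar\Delta=\mathcal E+o_{\mathbb P}(\omega)$ for every sequence of sets $\mathcal S$.

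### 4.2 Construction of Confidence Intervals

Fix $\alpha\in(0,1)$. We begin with the placebo construction.

**Algorithm 4.2.** Placebo interval.

1. For each control $j$, apply Algorithm 3.1 with $j$ as the treated unit and the other controls as its pool. Let $S_j=\widehat\Delta^{(j)}/\widehat\sigma_j$.
2. Let $q_x$ be the empirical $x$-quantile of $S_1,\dots,S_N$.
3. Return $\mathrm{PL}=[\widehat\Delta-\widehat\sigma_0q_{1-\alpha/2},\ \widehat\Delta-\widehat\sigma_0q_{\alpha/2}]$.

Let $\mathrm{PL}_{\mathrm J}$ be the same interval with every effect estimate jackknifed. As in Ferman and Pinto (2019), we let the errors differ across units by scale.

**Assumption 4.2.** $a_{i,k}=\sigma_ia_k^*$ for a non-random sequence $a^*$. The $\varepsilon_{i,t}$ have a common, fixed, continuous distribution. Given $\sigma_1$, the loading $\lambda_1$ has a Lebesgue density.

Define $\sigma^{\mathrm{env}}$ as $s^{\mathrm{env}}$, with $\sigma$ in place of $s$.

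**Theorem 4.2.** Suppose that Assumptions 2.1–2.4 and 4.2 hold.

1. If $\bar f$ is bounded and $T_1=o\{\min(N^2,T/\log T)\}$, then $\mathbb P(\bar\Delta\in\mathrm{PL})\to1-\alpha$.
2. If $\kappa\to\infty$ and $\sigma_1$ is independent of $\lambda_1$, then $\mathbb P(\bar\Delta\in\mathrm{PL})\to1-\alpha$ for every sequence of sets $\mathcal S$.
3. Let $\kappa\to\infty$, $F^{\mathsf T}F/T\to\Sigma_F$, $\bar f\to\mu$ and $T_1\log\kappa/T\to\infty$. Put $\phi=\mu^{\mathsf T}\Sigma_F^{-1}\nabla\sigma^{\mathrm{env}}$. If $\mathbb P\{\phi(\lambda_1)\ge\phi(\lambda_0)\mid\lambda_0\}<\alpha/2$ almost surely, then $\mathbb P(\bar\Delta\in\mathrm{PL})\to0$.
4. Under Assumption 4.1, $\mathbb P(\bar\Delta\in\mathrm{PL}_{\mathrm J})\to1-\alpha$ for every sequence of sets $\mathcal S$.

**Remark 4.1.** Case (3) occurs even with additive fixed effects. Take $f_t=1$ and $N=T=T_1$. Let $\lambda_1$ be uniform on $[0,1]$, let $\sigma_1$ given $\lambda_1$ be uniform on $[1,2+\sqrt{\lambda_1}]$, and let $\lambda_0$ be uniform on $(0,\alpha/2)$.

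For long averages, Assumption 4.2 can be avoided by estimating $V$.

**Algorithm 4.3.** Normal interval.

1. Let $\widehat v$ be the $x$ that minimises $\sum_{j\ge1}(\bar y_j-x_0-y_j^{\mathsf T}x)^2+N\sqrt T\,\widehat\sigma_0^2\|x\|^2$ over $(x_0,x)$. Form $\widehat p$ from $\widehat v$ as $p$ is formed from $v$.
2. With $\widehat\gamma$ the sample autocovariances of $\widehat u$, compute $\widehat V=\sum_{|t-t'|\le\log T}\widehat p_t\widehat p_{t'}\widehat\gamma(t-t')$.
3. Return $\mathrm{NO}=\widehat\Delta_{\mathrm J}\pm\Phi^{-1}(1-\alpha/2)\widehat V_+^{1/2}$, where $\Phi$ is the standard normal distribution function.

**Theorem 4.3.** If Assumptions 2.1–2.4 and 4.1 hold and $\max_t|p_t|/\omega\to0$, then $\widehat V/V\xrightarrow{\mathbb P}1$ and $\mathbb P(\bar\Delta\in\mathrm{NO})\to1-\alpha$.

## 5 Conclusion

Under interactive fixed effects, synthetic control behaves as a regression on the unobserved factors, shifted by a bias that solves the $r+1$ equations [2]. Those equations determine when the estimator and its placebo interval can be used unchanged, and they lead to a correction built from eight further fits.

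The theory assumes a fixed number of strong factors, independent units, sub-Gaussian innovations and a treated loading inside the convex hull of the controls. The scales in Theorem 3.3(2)–(3) are logarithmic, so [2] itself should be the better guide in moderate samples. We have not examined finite-sample performance by simulation.

---

# Appendices

Appendix A studies the equations [2]. Appendix B analyses explicit comparison weights with conditionally independent coordinates. Appendix C compares their optimality conditions with those of SC.

All procedures are invariant to $\delta_t$, so we set $\delta_t=0$. For statements in probability, we may restrict to the event $\lambda_0\in\mathcal K_0$, where $\mathcal K_0\subset\mathcal H$ is compact and convex and has probability arbitrarily close to one. Let $\mathcal K\subset\mathcal H$ be a compact convex neighbourhood of $\mathcal K_0$. Constants may depend on $\mathcal K$.

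For use in the jackknife, we prove Theorems 3.1 and 3.2 with two extensions. The $T$ fitting periods may be any union of $O(\sqrt T)$ runs of consecutive pre-treatment periods. Also, $\kappa$ may be any non-random number with $N/\sqrt T=\kappa\{1+O(1/n)\}$.

## A Properties of the Population Equations

**Lemma A.1.** There is $c>0$ such that $\mathbb P\{u^{\mathsf T}(\lambda-\ell)\ge c\}\ge c$ for all $\ell\in\mathcal K$ and unit vectors $u$. With probability tending to one, for all such $(\ell,u)$ at least $cN$ controls satisfy $u^{\mathsf T}(\lambda_j-\ell)\ge c$.

**Proof.** Since $\mathcal K$ is compact in $\mathcal H$, the maximum of $u^{\mathsf T}(\lambda-\ell)$ over the support is at least some $3c>0$, uniformly in $(\ell,u)$. Cover the support by finitely many balls of radius $c$ centred in the support. Each has positive probability. For each $(\ell,u)$, a ball containing a maximiser lies in the required half-space. Apply the law of large numbers to the balls and decrease $c$. ∎

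For $\ell\in\mathcal K$, put
$$X=sZ+\theta^{\mathsf T}\lambda-m,\qquad J_\ell(\theta,m)=m-\theta^{\mathsf T}\ell+\frac\kappa2\,\mathbb E(X_+^2/\sigma^2).$$
Its first-order condition is [2] with $\ell$ in place of $\lambda_0$. Assumption 2.2 and Parseval's identity give $\sigma\in[M^{-1},M]$ and $s\in[M^{-2},M^2]$.

**Lemma A.2.** $J_\ell$ has a unique stationary point $(\theta(\ell),m(\ell))$, which minimises it. At that point:

1. $\|\theta\|+|m|+\kappa\,\mathbb EX_+^2\le C(L+\sqrt{\log T})$.
2. $N\,\mathbb P(X>0)=\widetilde O(n)$.
3. The coordinate $\theta_k(\ell)$ is non-decreasing in $\ell_k$. For non-random $\epsilon\downarrow0$,
$$\theta_k(\lambda_0+\epsilon\iota_k)-\theta_k(\lambda_0-\epsilon\iota_k)=\widetilde O_{\mathbb P}(L\epsilon).$$

**Proof.** The map $x\mapsto\mathbb E(Z+x)_+^2$ is strictly convex and $\lambda$ is not confined to a hyperplane. Hence $J_\ell$ is strictly convex.

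Put $x=c\|\theta\|-m+\theta^{\mathsf T}\ell$. By Lemma A.1, $X\ge x$ with probability at least $c/2$. Thus, for some $c'>0$,
$$J_\ell\ge c\|\theta\|-x+c'\kappa x_+^2\ge c\|\theta\|+|x|-1/(c'\kappa).\tag*{[4]}$$
So the minimiser exists.

For $a\ge0$ we have $\mathbb E(Z-a)_+^2\le e^{-a^2/2}$. Taking $\theta=0$ and $m=M^2\sqrt{2\log(e+\kappa)}$ gives $\min J_\ell\le C\sqrt{\log T}$. With [4], this bounds $\|\theta\|$ and $|m|$. The definition of $J_\ell$ then bounds $\kappa\mathbb EX_+^2$. This proves (1).

For all real $a$,
$$\mathbb P(Z>a)\le C\log T\cdot\mathbb E(Z-a)_++e^{-(\log T)^2/2}.$$
Since $\kappa\mathbb E(X_+/\sigma^2)=1$, we get $N\mathbb P(X>0)=\widetilde O(\sqrt T)$. It is also at most $N$, which proves (2).

Adding the inequalities that express minimality for $\ell$ and $\ell'$ gives $\{\theta(\ell)-\theta(\ell')\}^{\mathsf T}(\ell-\ell')\ge0$. So the increment in (3) is non-negative. Integrating it along lines parallel to $\iota_k$ leaves only boundary terms, and therefore
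$$\int_{\mathcal K_0}\{\theta_k(\ell+\epsilon\iota_k)-\theta_k(\ell-\epsilon\iota_k)\}\,\mathrm d\ell\le C\epsilon\sup_{\mathcal K}\|\theta(\ell)\|=\widetilde O(L\epsilon).$$
With probability arbitrarily close to one, the conditional density of $\lambda_0$, evaluated at $\lambda_0$, is below a constant. Markov's inequality on that event proves (3). ∎

## B Properties of Errors and Comparison Weights

### B.1 Technical Notes

We use two published results. Both extend to our infinite sums by truncation.

*Hanson–Wright inequality* (Rudelson and Vershynin, 2013). For a vector $\varepsilon$ of innovations as in Assumption 2.2 and a fixed matrix $A$,
$$\mathbb P(|\varepsilon^{\mathsf T}A\varepsilon-\operatorname{tr}A|>x)\le2\exp\{-c\min(x^2/\|A\|_F^2,\ x/\|A\|)\}.$$

*Cramér's moderate deviation theorem* (Chen, Fang and Shao, 2013, Proposition 4.6). Let $\xi_u$ be independent and centred, with $\sum_u\mathbb E\xi_u^2=1$ and all exponential moments finite. For $x\ge0$ put $\Gamma=\sum_u\mathbb E|\xi_u|^3e^{x|\xi_u|}$. Then, with an absolute constant $C$,
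$$\left|\frac{\mathbb P(\sum_u\xi_u\ge x)}{1-\Phi(x)}-1\right|\le C(1+x^3)\,\Gamma e^{4x^3\Gamma}.$$

Assumption 2.2 has three consequences that we use freely:

- Given $a_i$, the covariance matrix of $e_{i,t}$ over any finite set of periods has eigenvalues in $[M^{-2},M^2]$.
- Linear forms in these errors with coefficient norm one are uniformly sub-Gaussian.
- $\sum_h(1+|h|)|\gamma_i(h)|\le M^2$.

Let $P$ be the projection onto the columns of $F$, and put
$$\zeta_j=\omega^{-1}\sum_tp_te_{j,t},\qquad D=\operatorname{diag}(\sigma_1^2,\dots,\sigma_N^2),\qquad R=(E^{\mathsf T}E-TD)/\sqrt T.$$

**Lemma B.1.** The quantities $\max_j|z_j|$, $\max_j|\zeta_j|$ and $\max_{i\ge0}\|Pe_i\|$ are $\widetilde O_{\mathbb P}(1)$. With $[x]=\|x\|+T^{-1/4}\|x\|_1$, uniformly over $x,x'\in\mathbb R^N$,
$$|x^{\mathsf T}Rx'|\le\widetilde O_{\mathbb P}(T^{1/4})\,[x]\,[x'].\tag*{[5]}$$

**Proof.** The first claim is a union bound for sub-Gaussian variables. For $z_j$, condition on $e_0$ and use $\|e_0\|^2=O_{\mathbb P}(T)$.

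For [5], condition on the $a_j$. For a unit vector $x$, $\|Ex\|^2$ is a quadratic form in the innovations with mean $Tx^{\mathsf T}Dx$. Its matrix has rank at most $T$ and norm at most $M^2$. Hence $\mathbb P(|x^{\mathsf T}Rx|>u)\le2e^{-cu^2}$ for $u\le\sqrt T$.

Let $k=\lceil\sqrt T\rceil$. Take $1/4$-nets of the unit spheres of all coordinate subspaces of dimension $\min(2k,N)$, with at most $(9N)^{2k}$ points in total. A union bound shows that all principal submatrices of $R$ of that order have norm at most $C\sqrt{k\log T}$, with probability tending to one.

As in Candès, Romberg and Tao (2006), sort the coordinates of $x$ by decreasing absolute value and cut them into blocks of size $k$. The block norms sum to at most $\|x\|+\|x\|_1/\sqrt k$. Do the same for $x'$ and sum over pairs of blocks. ∎

**Lemma B.2.** Let $S=\sum_u\beta_u\varepsilon_{j,u}$ and $s\in[M^{-2},M^2]$, with non-random coefficients satisfying
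$$\max_u|\beta_u|\le T^{-1/5},\qquad \sum_u|\beta_u|^3+\big|\|\beta\|^2-s^2\big|=\widetilde O(T^{-1/2}).$$
Then for $k\in\{0,1,2\}$, every $A>0$, and uniformly in $|a|\le T$,
$$\mathbb E(S+a)_+^k=\{1+\widetilde O(T^{-1/2})\}\,\mathbb E(sZ+a)_+^k+O(T^{-A}),$$
where $x_+^0$ denotes the indicator of $x>0$.

**Proof.** For $|x|\le\log T$, apply Cramér's theorem to $\pm S/\|\beta\|$, with $\Gamma\le C\sum_u|\beta_u|^3$. Replacing $\|\beta\|$ by $s$ changes the normal tail by a factor $1+\widetilde O(T^{-1/2})$. Thus
$$\mathbb P(S>x)=\{1+\widetilde O(T^{-1/2})\}\,\mathbb P(sZ>x).$$
For $|x|>\log T$ the two probabilities differ by at most $4e^{-cx^2}$. This proves the case $k=0$. For $k=1,2$, integrate against $k(x+a)_+^{k-1}$. ∎

### B.2 Results about Comparison Weights

**Lemma B.3.** Let $\ell$ be $\lambda_0$ or one of the points $\lambda_0\pm n^{-1/4}\iota_k$. Put
$$x_j=z_j+\theta(\ell)^{\mathsf T}\lambda_j-m(\ell),\qquad w_j=(x_j)_+/(\sqrt T\sigma_j^2).$$
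Then:

1. $\|w\|$, $\sum_jw_j-1$ and $\Lambda^{\mathsf T}w-\ell$ are $\widetilde O_{\mathbb P}(n^{-1/2})$.
2. $w$ has $\widetilde O_{\mathbb P}(n)$ non-zero entries.
3. $\zeta^{\mathsf T}w=\widetilde O_{\mathbb P}(n^{-1/4})$.

**Proof.** *Step 1: conditioning on the treated unit.* Extend the vector $e_0$ by zero outside the fitting periods, and set
$$g(h)=T^{-1}\sum_te_{0,t}e_{0,t+h},\qquad g'(h)=\omega^{-1}\sum_te_{0,t}p_{t+h}.$$
Uniformly in $h$, we have $\mathrm{Var}\{g(h)\mid a_0\}\le C/T$ and $\mathbb Eg'(h)^2\le C$. Since there are $O(\sqrt T)$ runs,
$$|\mathbb E\{g(h)\mid a_0\}-\gamma_0(h)|\le C|h\gamma_0(h)|/\sqrt T\le C/\sqrt T.$$
Chebyshev's inequality and a union bound over $h$ show that, with probability tending to one, for all $h$,
$$\sqrt T|g(h)-\gamma_0(h)|+|g'(h)|\le(1+|h|)\log T,\qquad \max_t|e_{0,t}|\le\log T.$$
Condition on the variables of unit $0$ in this event. The triples $(w_j,\lambda_j,\zeta_j)$ are then independent across $j$.

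Given also $(\lambda_j,a_j)$, the variable $z_j$ is a linear form in the innovations of unit $j$, with coefficients at most $MT^{-1/2}\log T$ in absolute value. Uniformly in $a_j$,
$$\mathrm{Var}(z_j)=\sum_h\gamma_j(h)g(h)=s_j^2+\widetilde O(T^{-1/2}),$$
$$\mathrm{Cov}(z_j,\zeta_j)=T^{-1/2}\sum_h\gamma_j(h)g'(h)=\widetilde O(T^{-1/2}).$$
The innovation coefficients of $\zeta_j$ have Euclidean norm at most $M$. So Lemma B.2 applies, with $s=s_j$, both to $z_j$ and to $z_j\pm T^{-1/4}\zeta_j$.

*Step 2: claims (1) and (2).* Average Lemma B.2 over $(\lambda_j,a_j)$ and use Lemma A.2 and the first-order condition of $J_\ell$. This gives
$$\sum_j\mathbb E\,w_j\begin{pmatrix}1\\ \lambda_j\end{pmatrix}=\begin{pmatrix}1\\ \ell\end{pmatrix}+\widetilde O(1/n),$$
$$\sum_j\mathbb Ew_j^2=\widetilde O(L/\sqrt T)=\widetilde O(1/n),\qquad \sum_j\mathbb P(w_j>0)=\widetilde O(n).$$
The claims follow from the inequalities of Chebyshev and Markov.

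*Step 3: claim (3).* Splitting at $|\zeta_j|=\log T$ gives $\mathrm{Var}(\zeta^{\mathsf T}w)=\widetilde O(1/n)$. For the mean, convexity of $x\mapsto x_+^2$ gives
$$\pm2T^{-1/4}(x_j)_+\zeta_j\le(x_j\pm T^{-1/4}\zeta_j)_+^2-(x_j)_+^2.$$
Lemma B.2 gives the same normal approximation to the expectations of both terms on the right. Therefore
$$|\mathbb E\zeta^{\mathsf T}w|\le\widetilde O(T^{-1/4})\,\kappa\mathbb EX_+^2+O(T^{-1})=\widetilde O(LT^{-1/4}).$$
This is $\widetilde O(T^{-1/8})$ when $\kappa\ge T^{-1/8}$.

For smaller $\kappa$, note that $\zeta_j$ is centred given $(\lambda_j,a_j)$, while $x_j-z_j$ is then fixed. Hence $|\mathbb Ew_j\zeta_j|\le CT^{-1/2}\mathbb E|z_j\zeta_j|$, and $|\mathbb E\zeta^{\mathsf T}w|\le C\kappa\le CT^{-1/8}$. Finally, $T^{-1/8}\le n^{-1/4}$. ∎

## C Proof of Main Results

Put $\widehat\ell=\Lambda^{\mathsf T}\widehat w$ and $\widehat\theta=F^{\mathsf T}\widehat u/\sqrt T$. By [1],
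$$\widehat u=F(\lambda_0-\widehat\ell)+e_0-E\widehat w.\tag*{[6]}$$

**Lemma C.1.** $\|\widehat\theta\|$ and $\|F(\lambda_0-\widehat\ell)\|$ are $\widetilde O_{\mathbb P}(L)$. The quantities $\|\widehat\ell-\lambda_0\|$, $\|E\widehat w\|^2/T$, $\|\widehat w\|^2$ and $\|\widehat u-e_0\|^2/T$ are $\widetilde O_{\mathbb P}(1/n)$.

**Proof.** For every $w$ in the simplex, optimality gives $(Yw-Y\widehat w)^{\mathsf T}\widehat u\le0$. Substituting $Yw-Y\widehat w=F(\Lambda^{\mathsf T}w-\lambda_0)-(e_0-Ew)+\widehat u$ yields
$$\sqrt T\,\widehat\theta^{\mathsf T}(\Lambda^{\mathsf T}w-\lambda_0)\le(e_0-Ew)^{\mathsf T}\widehat u-\|\widehat u\|^2\le\tfrac12\|e_0-Ew\|^2-\tfrac12\|\widehat u\|^2.$$
By Lemma A.1, we may take $w$ uniform on at least $cN$ controls with $\widehat\theta^{\mathsf T}(\lambda_j-\lambda_0)\ge c\|\widehat\theta\|$. Then $\|Ew\|^2=\widetilde O_{\mathbb P}(T/n)$ by [5].

By [6], $\|\widehat u\|^2\ge\|e_0-E\widehat w\|^2-\|P(e_0-E\widehat w)\|^2$. Expanding the squares gives
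$$2c\sqrt T\|\widehat\theta\|+\|E\widehat w\|^2\le\|Ew\|^2+4\sqrt T\max_j|z_j|+4\max_i\|Pe_i\|^2=\widetilde O_{\mathbb P}(T/n).$$
This bounds $\widehat\theta$ and $E\widehat w$. By [5],
$$\|E\widehat w\|^2\ge TM^{-2}\|\widehat w\|^2-\widetilde O_{\mathbb P}(T^{3/4})(\|\widehat w\|^2+T^{-1/2}),$$
which bounds $\widehat w$.

Finally, $F(\lambda_0-\widehat\ell)=P\widehat u-Pe_0+PE\widehat w$, and $\|P\widehat u\|\le\sqrt M\|\widehat\theta\|$. The remaining claims follow from Lemma B.1, Assumption 2.1 and [6]. ∎

**Lemma C.2.** Let $\ell$ and $w$ be as in Lemma B.3, and $d=\widehat w-w$. Then
$$\sqrt T\,d^{\mathsf T}Dd\le\{\widehat\theta-\theta(\ell)\}^{\mathsf T}(\lambda_0-\ell)+\widetilde O_{\mathbb P}(Ln^{-1/2}).\tag*{[7]}$$

**Proof.** Let $\widehat m=\max_jy_j^{\mathsf T}\widehat u/\sqrt T$ and $\widehat\xi=Y^{\mathsf T}\widehat u/\sqrt T-\widehat m\mathbf 1$. The optimality conditions of SC are $\widehat\xi\le0$ and $\widehat w^{\mathsf T}\widehat\xi=0$. By [6],
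$$\widehat\xi=z+\Lambda\widehat\theta-\widehat m\mathbf 1-(\sqrt TD+R)\widehat w+\rho,\qquad \rho=E^{\mathsf T}F(\lambda_0-\widehat\ell)/\sqrt T.$$
Lemmas B.1 and C.1 give $\max_j|\rho_j|=\widetilde O_{\mathbb P}(L/\sqrt T)$. Multiplying the display by $\widehat w^{\mathsf T}$ gives $\widehat m=\widetilde O_{\mathbb P}(L)$.

The comparison weights satisfy parallel conditions. The vector
$$\xi=z+\Lambda\theta(\ell)-m(\ell)\mathbf 1-\sqrt TDw$$
has entries $\min(x_j,0)$, so $\xi\le0$ and $w^{\mathsf T}\xi=0$. Consequently $d^{\mathsf T}(\widehat\xi-\xi)=-w^{\mathsf T}\widehat\xi-\widehat w^{\mathsf T}\xi\ge0$. Written out, this is
$$\sqrt T\,d^{\mathsf T}Dd\le\{\widehat\theta-\theta(\ell)\}^{\mathsf T}(\widehat\ell-\Lambda^{\mathsf T}w)-\{\widehat m-m(\ell)\}(1-\mathbf 1^{\mathsf T}w)-d^{\mathsf T}R\widehat w+d^{\mathsf T}\rho.$$

We bound the terms using Lemmas A.2, B.3 and C.1.

- Both expressions in braces are $\widetilde O_{\mathbb P}(L)$.
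- $\widehat\ell-\Lambda^{\mathsf T}w=\lambda_0-\ell+\widetilde O_{\mathbb P}(n^{-1/2})$ and $1-\mathbf 1^{\mathsf T}w=\widetilde O_{\mathbb P}(n^{-1/2})$.
- $[d]$ and $[\widehat w]$ are $\widetilde O_{\mathbb P}(n^{-1/2})$, so [5] gives $d^{\mathsf T}R\widehat w=\widetilde O_{\mathbb P}(LT^{-1/4})$.
- $\|d\|_1=O_{\mathbb P}(1)$, so $d^{\mathsf T}\rho=\widetilde O_{\mathbb P}(L/\sqrt T)$.

Since $T^{-1/4}\le n^{-1/2}$, this proves [7]. ∎

### C.1 Proof of Theorem 3.1

Take $\ell=\lambda_0$ in [7], so that $w=w^\circ$. Then $\|d\|=\widetilde O_{\mathbb P}(n^{-3/4})$. The entries of $d$ can be negative only on the support of $w^\circ$, which has $\widetilde O_{\mathbb P}(n)$ elements. Hence
$$\|d\|_1\le|1-\mathbf 1^{\mathsf T}w^\circ|+2\,\widetilde O_{\mathbb P}(\sqrt n)\,\|d\|=\widetilde O_{\mathbb P}(n^{-1/4}).$$
The upper bound on $\|\widehat w\|$ is in Lemma C.1. The lower bound follows from the Cauchy–Schwarz inequality, because $\widehat w$ puts mass $1-o_{\mathbb P}(1)$ on that support. ∎

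### C.2 Proof of Theorem 3.2

Multiplying [6] by $v^{\mathsf T}$ gives $\bar f^{\mathsf T}(\lambda_0-\widehat\ell)=b^{\mathsf T}\widehat\theta-v^{\mathsf T}e_0+v^{\mathsf T}E\widehat w$. We therefore have the exact identity
$$\widehat\Delta-\bar\Delta=\mathcal E+b^{\mathsf T}\widehat\theta-\omega\,\zeta^{\mathsf T}\widehat w.$$
By Lemmas B.1 and B.3 and Theorem 3.1,
$$|\zeta^{\mathsf T}\widehat w|\le|\zeta^{\mathsf T}w^\circ|+\max_j|\zeta_j|\,\|\widehat w-w^\circ\|_1=\widetilde O_{\mathbb P}(n^{-1/4}).$$

To locate $\widehat\theta$, we test [7] at nearby points, following the monotonicity method of Minty (1962). Let $\epsilon=n^{-1/4}$ and $\ell=\lambda_0\pm\epsilon\iota_k$. The left side of [7] is non-negative, so
$$\theta_k(\lambda_0-\epsilon\iota_k)-\widetilde O_{\mathbb P}(L\epsilon)\le\widehat\theta_k\le\theta_k(\lambda_0+\epsilon\iota_k)+\widetilde O_{\mathbb P}(L\epsilon).$$
Lemma A.2(3) gives $\widehat\theta=\theta_\kappa+\widetilde O_{\mathbb P}(Ln^{-1/4})$, which proves [3].

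If $N\ge T^{2/5+\eta}$, then $Ln^{-1/4}=\sqrt Tn^{-5/4}$ is bounded by a negative power of $T$. Given $a_0$, the variable $\mathcal E$ is a linear form in independent innovations, with coefficients at most $M\max_t|p_t|$ in absolute value. Normality follows from the Berry–Esseen theorem. ∎

### C.3 Proof of Theorem 3.3 and Corollary 3.4

Define the convex function
$$\psi_\kappa(\theta)=\min_m\big\{m+\tfrac\kappa2\mathbb E(X_+^2/\sigma^2)\big\}.$$
The minimising $m$ satisfies $\kappa\mathbb E(X_+/\sigma^2)=1$, and at that $m$ we have $\nabla\psi_\kappa=\kappa\mathbb E(\lambda X_+/\sigma^2)$. The vector $\theta_\kappa$ maximises $\theta^{\mathsf T}\lambda_0-\psi_\kappa(\theta)$.

Suppose that $\psi_\kappa(\tau_\kappa\vartheta)/\tau_\kappa$, after subtracting a constant, converges pointwise to a finite function $\psi$ whose convex conjugate is finite on $\mathcal H$. That conjugate is differentiable almost everywhere on $\mathcal H$. Hence $\vartheta^{\mathsf T}\lambda_0-\psi(\vartheta)$ almost surely has a unique maximiser. By convexity, $\theta_\kappa/\tau_\kappa$ converges to it. We identify $\psi$ in each case.

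*Case (1).* With $\tau_\kappa=1/\kappa$,
$$\kappa\psi_\kappa(\vartheta/\kappa)=\min_m\big\{m+\tfrac12\mathbb E[(\kappa sZ+\vartheta^{\mathsf T}\lambda-m)_+^2/\sigma^2]\big\}.$$
This converges to the same expression at $\kappa=0$, which we call $\psi_0$. The argument for [4] shows that its conjugate is finite on $\mathcal H$.

*Case (2).* Let $\tau=\sqrt{2\log\kappa}$, and let $\psi(\vartheta)$ be the maximum of $s+\vartheta^{\mathsf T}\lambda$ over the support. Take $\theta=\tau\vartheta$. At $m=\tau\psi(\vartheta)$ we have $X\le s(Z-\tau)$. Hence $\psi_\kappa(\tau\vartheta)\le\tau\psi(\vartheta)+C$.

Conversely, suppose $m\le\tau\{\psi(\vartheta)-2\epsilon\}$. The event $s+\vartheta^{\mathsf T}\lambda\ge\psi(\vartheta)-\epsilon$ has positive probability, and on it $X\ge s(Z-\tau)+\epsilon\tau$. Since $\log\mathbb E(Z-x)_+\sim-x^2/2$, it follows that $\kappa\mathbb E(X_+/\sigma^2)\to\infty$, uniformly over such $m$.

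So the minimising $m$, and with it $\psi_\kappa(\tau\vartheta)$, eventually exceeds $\tau\{\psi(\vartheta)-2\epsilon\}$. The limit is therefore $\psi$, whose conjugate is $-s^{\mathrm{env}}$.

*Case (3).* Let $\tau=s_{\max}/\sqrt{2\log\kappa}$ and $G(m)=\mathbb E[(sZ-m)_+/\sigma^2]$. By independence, at the minimising $m$,
$$\nabla\psi_\kappa(\tau\vartheta)=\frac{\mathbb E[\lambda\,G(m-\tau\vartheta^{\mathsf T}\lambda)]}{\mathbb E[G(m-\tau\vartheta^{\mathsf T}\lambda)]}.$$
This $m$ is within $\tau M\|\vartheta\|$ of its value at $\vartheta=0$. Case (2) thus gives $m\sim s_{\max}\sqrt{2\log\kappa}$.

As $m\to\infty$, values of $s$ bounded away from $s_{\max}$ contribute a vanishing share of $G(m)$ and of $G'(m)$. Also, $\mathbb P(Z>x)/\mathbb E(Z-x)_+\sim x$. Hence $-G'(m)/G(m)\sim m/s_{\max}^2$, and
$$G(m-\tau\vartheta^{\mathsf T}\lambda)/G(m)\to\exp(\vartheta^{\mathsf T}\lambda)$$
uniformly over the support of $\lambda$.

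The gradients are bounded by $M$, so integrating them gives $\psi(\vartheta)=\log\mathbb E\exp(\vartheta^{\mathsf T}\lambda)$. Its conjugate is finite on $\mathcal H$ by Lemma A.1. This proves Theorem 3.3.

*The corollary.* Here $\omega\asymp T^{-1/2}$, and [3] gives
$$\sqrt T(\widehat\Delta-\bar\Delta-\mathcal E)=\{\Sigma_F^{-1}\mu+o(1)\}^{\mathsf T}\theta_\kappa+o_{\mathbb P}(L).$$
Parts (2) and (3) follow from Theorem 3.3.

For part (1), pass to a subsequence with $\kappa\to\kappa_*\in[0,\infty)$. Then $\theta_\kappa/L$ converges almost surely to a positive multiple of a vector $\vartheta$ with $\nabla\psi_{\kappa_*}(\vartheta)=\lambda_0$. This gradient is Lipschitz, since $\psi_{\kappa_*}$ is a partial minimum of a convex function with Lipschitz gradient. It therefore maps the hyperplane $\{\vartheta:\mu^{\mathsf T}\Sigma_F^{-1}\vartheta=0\}$ to a Lebesgue null set. By Assumption 2.3(2), $\mu^{\mathsf T}\Sigma_F^{-1}\vartheta\ne0$ almost surely. ∎

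### C.4 Proof of Theorem 4.1

Each subsample has $N/2+O(1)$ controls and $T/4+O(\sqrt T)$ periods, arranged in $O(\sqrt T)$ runs. So [3] applies to it with the same $\theta_\kappa$ as in the full sample. By Assumption 4.1,
$$(F_k^{\mathsf T}F_k)^{-1}=4(F^{\mathsf T}F)^{-1/2}\{I_r+O(T^{-1/8})\}(F^{\mathsf T}F)^{-1/2}.$$
Thus the subsample value of $b$ is $2b+O(\omega T^{-1/8})$. The subsample value of $v$ is within $O(\omega T^{-1/8})$ of four times the restriction of $v$ to part $k$. It follows that
$$\widehat\Delta_{k,l}-\bar\Delta=\bar e_0-4\sum_{t\in\text{part }k}v_te_{0,t}+2b^{\mathsf T}\theta_\kappa+\widetilde O_{\mathbb P}(\omega Ln^{-1/4}).$$
The average over $(k,l)$ is $\mathcal E+2b^{\mathsf T}\theta_\kappa+o_{\mathbb P}(\omega)$. Subtract it from twice [3]. ∎

### C.5 Proof of Theorem 4.2

The boundary of a convex set is Lebesgue null. Hence, under Assumption 4.2, each control satisfies the conditions imposed on the treated unit. Lemma C.1 gives $\widehat\sigma_i/\sigma_i\xrightarrow{\mathbb P}1$. Put
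$$S_0=(\widehat\Delta-\bar\Delta)/\widehat\sigma_0,\qquad W_i=\frac{\sum_tp_te_{i,t}}{\omega\sigma_i},$$
using jackknifed estimates in part (4). The interval covers exactly when $q_{\alpha/2}\le S_0\le q_{1-\alpha/2}$.

*Parts (1), (2) and (4).* In each case,
$$S_i/\omega=W_i+o_{\mathbb P}(1),\qquad i=0,1.\tag*{[8]}$$
In part (1), this follows from [3] and Lemma A.2(1), because $\|b\|=O(T^{-1/2})$ and $\omega\ge T_1^{-1/2}$. In part (2), it follows from [3] and Theorem 3.3(3). In part (4), it follows from Theorem 4.1.

The variables $W_0,\dots,W_N$ are i.i.d., with distribution function $G_T$, say. Each is a linear form in the innovations whose coefficient norm is bounded above and away from zero. Consider an interval of length $\epsilon$.

- If some coefficient exceeds $\sqrt\epsilon$ in absolute value, the probability of the interval is at most the largest mass that the innovation law gives to an interval of length $\sqrt\epsilon$.
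- Otherwise, it is at most $C\sqrt\epsilon$ by the Berry–Esseen theorem.

So the functions $G_T$ are uniformly equicontinuous.

The pairs $(S_j,W_j)$, $j\ge1$, are identically distributed. By [8], the fraction of controls with $|S_j/\omega-W_j|>\epsilon$ tends to zero in probability for each $\epsilon>0$. Combine this with equicontinuity and the Dvoretzky–Kiefer–Wolfowitz inequality. The fractions of controls with $S_j\le S_0$ and with $S_j<S_0$ then both equal $G_T(W_0)+o_{\mathbb P}(1)$. Since $G_T(W_0)$ is uniform on $[0,1]$, coverage tends to $1-\alpha$.

*Part (3).* When unit $i$ plays the treated role, $s_j=\varsigma\sigma_i\sigma_j$ for a constant $\varsigma>0$ determined by $a^*$. Also, $\omega^2=O(1/T_1+1/T)=o(\log\kappa/T)$. By [3] and Theorem 3.3(2),
$$\sqrt{T/(2\log\kappa)}\;S_i=-\varsigma\,\phi(\lambda_i)+o_{\mathbb P}(1).$$
For each $\epsilon>0$, the fraction of controls with $S_j\le S_0$ is therefore at most
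$$\mathbb P\{\phi(\lambda_1)\ge\phi(\lambda_0)-\epsilon\mid\lambda_0\}+o_{\mathbb P}(1).$$
Letting $\epsilon\downarrow0$ shows that $S_0<q_{\alpha/2}$ with probability tending to one. ∎

### C.6 Proof of Theorem 4.3

Let $Q$ be the centring projection on $\mathbb R^N$, and let $\pi=N\sqrt T\widehat\sigma_0^2$. Write $\bar y,\bar e\in\mathbb R^N$ for the post-treatment averages of the controls. Since $F^{\mathsf T}v=\bar f$, we have $\bar y-Y^{\mathsf T}v=\omega\zeta$. Comparing the objective at $\widehat v$ and $v$ gives
$$\|Q(\bar y-Y^{\mathsf T}\widehat v)\|^2+\pi\|\widehat v\|^2\le O_{\mathbb P}(N\omega^2)+\pi\|v\|^2.$$
Hence $\|\widehat v\|^2\le\|v\|^2+o_{\mathbb P}(\omega^2)$.

Next, $\|E\|^4\le\|E^{\mathsf T}E\|_F^2=O_{\mathbb P}(NT^2+N^2T)$, and $\|\bar e\|=O_{\mathbb P}(\sqrt N\omega)$. Thus
$$\|Q\Lambda F^{\mathsf T}(\widehat v-v)\|\le\|Q(\bar y-Y^{\mathsf T}\widehat v)\|+\|\bar e\|+\|E\|\,\|\widehat v\|=o_{\mathbb P}(\sqrt{NT}\,\omega).$$
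The matrix $\Lambda^{\mathsf T}Q\Lambda/N$ tends to the positive definite covariance matrix of $\lambda_1$. With Assumption 2.1, this gives $\|P(\widehat v-v)\|=o_{\mathbb P}(\omega)$. As $v=Pv$,
$$\|\widehat v-v\|^2=\|\widehat v\|^2-\|v\|^2-2v^{\mathsf T}P(\widehat v-v)=o_{\mathbb P}(\omega^2).$$

By Lemma C.1 and Step 1 of Lemma B.3, $\widehat\gamma(h)-\gamma_0(h)=\widetilde O_{\mathbb P}(n^{-1/2})$ uniformly over $|h|\le\log T$. The truncated sequence $\widehat\gamma$ therefore converges to $\gamma_0$ in $\ell_1$, and the associated Toeplitz operators converge in norm. It follows that $\widehat V-V=o_{\mathbb P}(\omega^2)$. Theorem 4.1 and the asymptotic normality of $\mathcal E/\sqrt V$ complete the proof. ∎
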